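\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\title{A short proof of the translation principle for $\ell^1$-homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55N35; Secondary 46M18}

\begin{document}

\begin{abstract}
  L\"oh's translation principle says that a morphism of Banach chain
  complexes induces an isomorphism in homology exactly when its dual
  induces one in cohomology, and that isometric isomorphisms in
  cohomology force isometric isomorphisms in homology. Its usual proof
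  depends on the closed range theorem.

  We give a short proof that uses, from functional analysis, only the
  Hahn--Banach theorem and the open mapping theorem. Both parts of the
  principle come from one observation: the distance from a chain to
  the space of boundaries is the value of a cocycle of norm at most
  one.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Many questions about simplicial volume lead to $\ell^1$-homology, the
homology of the completed singular chain complex. Most of the
available tools, however, belong to the dual theory, bounded
cohomology~\cite{gromov,ivanov}. As boundary operators need not have
closed range, bounded cohomology is in general not the dual space of
$\ell^1$-homology, and results cannot simply be dualised.

L\"oh showed that isomorphisms can nevertheless be moved from one
theory to the other~\cite[Theorem~1.1]{loeh}:

\begin{theorem}[Translation principle]\label{mainthm}
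  Consider a morphism $f\colon C\to D$ of Banach chain complexes, with
  dual~$f'\colon D'\to C'$.
  \begin{enumerate}
    \item The maps $H_n(f)$ are bijective for all~$n$ if and only if
      the maps~$H^n(f')$ are bijective for all~$n$.
    \item If all $H^n(f')$ are isometric isomorphisms, then so are
      all~$H_n(f)$.
  \end{enumerate}
\end{theorem}

In particular, the mapping theorem of bounded cohomology has a
counterpart in $\ell^1$-homology (Corollary~\ref{mappingcor}).

L\"oh's proof, also presented by
Frigerio~\cite[Theorem~6.10]{frigerio}, combines mapping cones with two
earlier results. One is Gromov's formula for the semi-norm on
homology~\cite[p.~17]{gromov}. The other, which carries the analytic
difficulty, is the theorem of Johnson~\cite[Section~1]{johnson} and of
Matsumoto and Morita~\cite[Corollary~2.4]{mm} that a Banach chain
complex is acyclic if and only if its dual is. The usual arguments for
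this duality go through the closed range theorem; see, for
instance,~\cite[Chapter~6]{frigerio} and~\cite[Section~5]{leray}.
Lykova had earlier used the same duality to treat injective morphisms
with closed range~\cite{lykova}, and B\"uhler has put it into the
framework of quasi-abelian categories~\cite{buehler}.

In this note, we keep L\"oh's reduction to the mapping cone and
replace the analysis. For a chain~$x$, the Hahn--Banach theorem
provides a cocycle~$\varphi$ of norm at most~$1$ whose value on~$x$ is
the distance from~$x$ to the space~$B_n$ of boundaries. If the dual
complex is acyclic, then $\varphi=\psi\circ\partial$, where $\|\psi\|$
is bounded by a constant~$K$ independent of~$x$. Hence
\[
  \dist(x,B_n)=\varphi(x)=\psi(\partial x)\le K\cdot\|\partial x\|.
\]
This one estimate shows both that the boundaries are dense in the
cycles and that the boundary operator has closed range; so the complex
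is acyclic. When $x$ is a cycle, the same cocycle~$\varphi$ computes
the semi-norm of its class, which gives the second part of the theorem.

Thus the closed range theorem disappears from the proof, together with
the convex separation and successive approximation steps behind it
(Remark~\ref{comparisonrem}). None of the duality results mentioned
above is assumed. The theorems are not new and the ingredients are
classical; our contribution is the shorter route. Its closest
relatives are discussed in Remark~\ref{creditrem}.

\subsection*{Organisation of this article}
Section~\ref{complexsec} fixes notation and states the two theorems of
functional analysis that we use. Section~\ref{dualitysec} contains the
complete proof of Theorem~\ref{mainthm}. In Section~\ref{appsec}, we
recall the main application.

\section{Banach chain complexes}\label{complexsec}

\noindent
This section collects the definitions and the background results. All
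vector spaces are real, and $X'$ is the topological dual of a normed
space~$X$, with the operator norm.

\subsection{Complexes and semi-norms}

\begin{definition}[Banach chain complexes and their duals]
  A \emph{Banach chain complex} is a chain complex~$E=(E_n)_{n\in\N}$
  of Banach spaces with bounded boundary operators~$\partial$; we put
  $E_n:=0$ for~$n<0$. \emph{Morphisms} are chain maps that are bounded
  in each degree. The \emph{dual}~$E'$ consists of the spaces~$E_n'$
  and the coboundary operators~$\delta\varphi:=\varphi\circ\partial$.
  The dual of a morphism~$f$ is given by~$f'\psi:=\psi\circ f$.
\end{definition}

We write $B_n\subset Z_n\subset E_n$ for the boundaries and cycles, and
$B^n\subset Z^n\subset E_n'$ for the coboundaries and cocycles. The
spaces $Z_n$ and~$Z^n$ are kernels of bounded operators, hence Banach
spaces. A functional in~$E_n'$ is a cocycle if and only if it vanishes
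on~$B_n$.

No closures are taken in $H_n(E):=Z_n/B_n$ and $H^n(E'):=Z^n/B^n$. The
\emph{semi-norm} of a class is the infimum of the norms of its
representatives, and \emph{isometric} means preserving this semi-norm.
A complex is \emph{acyclic} if its (co)homology is zero in every
degree, including degree~$0$.

For~$x\in E_n$, let $\dist(x,B_n):=\inf_{b\in B_n}\|x-b\|$. This is the
norm of the image of~$x$ in the Banach space~$E_n/\overline{B_n}$. If
$x$ is a cycle, it is also the semi-norm of~$[x]\in H_n(E)$.

\subsection{Tools from functional analysis}

We use the following two theorems~\cite[Chapters~2 and~3]{rudin}:
\begin{itemize}
  \item \emph{Hahn--Banach theorem.} A bounded linear functional on a
    linear subspace of a normed space extends to the whole space with
    the same norm.
  \item \emph{Open mapping theorem.} For every bounded linear
    surjection~$X\to Y$ of Banach spaces there is a constant~$K$ such
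    that each~$y\in Y$ has a preimage of norm at most~$K\cdot\|y\|$.
\end{itemize}

\section{Duality}\label{dualitysec}

\noindent
We first construct the cocycles that measure the distance to the
boundaries. We then use them to compare acyclicity of a complex and of
its dual, and finally deduce Theorem~\ref{mainthm}.

\subsection{Linking chains and cocycles}

\begin{lemma}[Norming cocycles]\label{normlemma}
  Let $E$ be a Banach chain complex and let $x\in E_n$. There is a
  cocycle~$\varphi\in Z^n$ with $\|\varphi\|\le 1$ and
  $\varphi(x)=\dist(x,B_n)$.
\end{lemma}

\begin{proof}
  If $\dist(x,B_n)=0$, take~$\varphi=0$. Otherwise,
  $b+tx\mapsto t\cdot\dist(x,B_n)$ is a functional on~$B_n\oplus\R x$
  of norm at most~$1$, because $\|b+tx\|\ge|t|\cdot\dist(x,B_n)$. A
  Hahn--Banach extension of it vanishes on~$B_n$ and so is a cocycle.
\end{proof}

\subsection{Transferring acyclicity}

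\begin{proposition}[Acyclicity as an estimate]\label{acyclicprop}
  For a Banach chain complex~$E$, the following are equivalent:
  \begin{enumerate}
    \item[(a)] The complex~$E$ is acyclic.
    \item[(b)] The complex~$E'$ is acyclic.
    \item[(c)] For each~$n\in\N$ there is a constant~$K_n$ such that
      \[
        \dist(x,B_n)\le K_n\cdot\|\partial x\|
        \qquad\text{for all~$x\in E_n$.}
      \]
  \end{enumerate}
\end{proposition}

\begin{proof}
  (a)${}\Rightarrow{}$(b). A cocycle~$\varphi\in Z^n$ vanishes
  on~$B_n=Z_n$, so $\psi(\partial x):=\varphi(x)$ defines a linear
  functional on~$B_{n-1}$. As $B_{n-1}=Z_{n-1}$ is a Banach space, the
  open mapping theorem applies to~$\partial\colon E_n\to B_{n-1}$ and
  shows that $\psi$ is bounded. Extending $\psi$ to~$E_{n-1}$ by the
  Hahn--Banach theorem, we get~$\varphi=\delta\psi$.

  \smallskip
  (b)${}\Rightarrow{}$(c). By assumption,
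  $\delta\colon E_{n-1}'\to Z^n$ is a surjection of Banach spaces; let
  $K_n$ be its constant from the open mapping theorem. Given
  $x\in E_n$, choose $\varphi$ as in Lemma~\ref{normlemma} and write
  $\varphi=\delta\psi$ with~$\|\psi\|\le K_n$. Then
  \[
    \dist(x,B_n)=\varphi(x)=\psi(\partial x)
    \le K_n\cdot\|\partial x\|.
  \]

  (c)${}\Rightarrow{}$(a). Since $\partial$ vanishes
  on~$\overline{B_n}$, it induces a bounded operator
  \[
    T_n\colon E_n/\overline{B_n}\longrightarrow E_{n-1}
  \]
  with image~$B_{n-1}$, and (c) reads $\|\xi\|\le K_n\cdot\|T_n\xi\|$
  for all~$\xi$. Thus $T_n$ is injective, which means
  that~$Z_n=\overline{B_n}$. Moreover, $T_n$ is an isomorphism of
  normed spaces from a Banach space onto~$B_{n-1}$; so $B_{n-1}$ is
  complete, and hence closed. As this holds for every~$n$, we
  obtain~$Z_n=\overline{B_n}=B_n$.
\end{proof}

\subsection{Transferring isomorphisms -- proof of
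  Theorem~\ref{mainthm}}

What remains is the long exact sequence of a short exact sequence of
complexes~\cite[Theorem~1.3.1]{weibel}, and a second look at
Lemma~\ref{normlemma}.

\begin{proof}[Proof of Theorem~\ref{mainthm}]
  \emph{Ad~1.} Let $E$ be the mapping cone of~$f$, that is, the Banach
  chain complex
  \[
    E_n:=C_{n-1}\oplus D_n,
    \qquad
    \partial(c,d):=(-\partial c,\ fc+\partial d),
  \]
  with the sum norm. Its dual is given by
  \[
    E_n'=C_{n-1}'\oplus D_n',
    \qquad
    \delta(\varphi,\psi)=(f'\psi-\delta\varphi,\ \delta\psi).
  \]
  The split exact sequences $0\to D_n\to E_n\to C_{n-1}\to0$ and
  $0\to C_{n-1}'\to E_n'\to D_n'\to0$ form short exact sequences of
  complexes, where the differentials of $C$ and~$C'$ carry a minus
  sign. They yield long exact sequences
  \begin{gather*}
    \cdots\to H_{n+1}(E)\to H_n(C)\xrightarrow{\ H_n(f)\ }
      H_n(D)\to H_n(E)\to\cdots,\\
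    \cdots\to H^n(E')\to H^n(D')\xrightarrow{\ H^n(f')\ }
      H^n(C')\to H^{n+1}(E')\to\cdots.
  \end{gather*}
  The connecting maps are as indicated, because
  $\partial(c,0)=(0,fc)$ for a cycle~$c$ and
  $\delta(0,\psi)=(f'\psi,0)$ for a cocycle~$\psi$. Hence all~$H_n(f)$
  are bijective if and only if $E$ is acyclic, and all~$H^n(f')$ are
  bijective if and only if $E'$ is acyclic. These two conditions are
  equivalent by Proposition~\ref{acyclicprop}.

  \smallskip
  \emph{Ad~2.} By the first part, $H_n(f)$ is bijective. Evaluation of
  cocycles on cycles induces a pairing of cohomology with homology,
  and taking infima over representatives gives
  $|\langle\Phi,\alpha\rangle|\le\|\Phi\|\cdot\|\alpha\|$. Together
  with Lemma~\ref{normlemma}, applied to a cycle
  representing~$\alpha\in H_n(C)$, this shows that
  \begin{equation}\label{normeq}
    \|\alpha\|=\max\bigl\{\langle\Phi,\alpha\rangle \bigm|
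      \Phi\in H^n(C'),\ \|\Phi\|\le1\bigr\};
  \end{equation}
  the same holds for~$D$. By hypothesis, $H^n(f')$ maps the unit ball
  of~$H^n(D')$ onto the unit ball of~$H^n(C')$. Therefore,
  \[
    \|H_n(f)\alpha\|
    =\max_{\|\Psi\|\le1}\bigl\langle\Psi,H_n(f)\alpha\bigr\rangle
    =\max_{\|\Psi\|\le1}\bigl\langle H^n(f')\Psi,\alpha\bigr\rangle
    =\|\alpha\|.\qedhere
  \]
\end{proof}

\begin{remark}[What is saved]\label{comparisonrem}
  The difficult implication in Proposition~\ref{acyclicprop} is from
  (b) to~(a). The usual argument notes that $\im\delta$ is norm-closed
  and concludes that $\im\partial$ is closed by the hard direction of
  the closed range theorem~\cite[Theorems~4.13 and~4.14]{rudin}. That
  direction is proved in four steps. One restricts the target
  of~$\partial$ to the closure of its range and identifies the range
  of the new adjoint. One applies the open mapping theorem to this
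  adjoint. One separates convex sets to see that the image of the unit
  ball is dense in some ball. One then removes the word ``dense'' by
  successive approximation. After that, a further Hahn--Banach
  argument shows that the boundaries are dense in the cycles.

  Acyclicity of~$E'$ says more than that $\im\delta$ is closed: it
  says that $\im\delta$ is the \emph{entire} dual
  of~$E_n/\overline{B_n}$. This is why, of all these steps, we need
  only the application of the open mapping theorem. The one other
  input, Lemma~\ref{normlemma}, is needed for the second part of
  Theorem~\ref{mainthm} in any case.
\end{remark}

\begin{remark}[Origin of the ingredients]\label{creditrem}
  The argument for (a)${}\Rightarrow{}$(b) is the standard one, the
  use of the cone is L\"oh's~\cite{loeh}, and \eqref{normeq} is a form
  of Gromov's formula~\cite[p.~17]{gromov}. The implications
  (b)${}\Rightarrow{}$(c)${}\Rightarrow{}$(a) amount to proving,
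  for~$T_n$, the elementary textbook fact that an operator with
  surjective adjoint is bounded below, and hence injective with closed
  range~\cite[Theorem~2.21]{brezis}. The operator~$T_n$, with target
  restricted to~$\overline{B_{n-1}}$, occurs in B\"uhler's work, where
  it represents homology in the heart of a
  $t$-structure~\cite[Section~2]{buehler}. Finally, replacing $B_n$
  by~$Z_n$ in~(c) gives the uniform boundary condition of Matsumoto
  and Morita~\cite{mm} in degree~$n-1$. Measuring the distance
  to~$B_n$ is what lets the estimate detect density of the boundaries
  as well.
\end{remark}

\section{Application to $\ell^1$-homology}\label{appsec}

\noindent
For a topological space~$X$, the absolutely summable real linear
combinations of singular simplices form a Banach chain
complex~$C^{\ell^1}_*(X)$. Its homology is the $\ell^1$-homology
$H^{\ell^1}_*(X)$, and the cohomology of its dual is the bounded
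cohomology~$H^*_b(X)$. We recover L\"oh's mapping
theorem~\cite{loeh}:

\begin{corollary}[Mapping theorem]\label{mappingcor}
  Let $X$ and $Y$ be connected countable CW-complexes. If a continuous
  map~$g\colon X\to Y$ induces a surjection with amenable kernel on
  fundamental groups, then
  $H^{\ell^1}_*(g)\colon H^{\ell^1}_*(X)\to H^{\ell^1}_*(Y)$ is an
  isometric isomorphism.
\end{corollary}

\begin{proof}
  Under these hypotheses, $H^*_b(g)\colon H^*_b(Y)\to H^*_b(X)$ is an
  isometric isomorphism by the theorem of Gromov~\cite[p.~40]{gromov}
  and Ivanov~\cite[Theorem~4.3]{ivanov}. Now apply
  Theorem~\ref{mainthm} to the morphism~$C^{\ell^1}_*(g)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{brezis}
H.~Brezis. \emph{Functional Analysis, Sobolev Spaces and Partial
Differential Equations}. Universitext, Springer, 2011.

\bibitem{buehler}
T.~B\"uhler. On the duality between $\ell^1$-homology and bounded
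cohomology. arXiv:0803.0680, 2008.

\bibitem{frigerio}
R.~Frigerio. \emph{Bounded Cohomology of Discrete Groups}. Math.\
Surveys Monogr.~227, Amer.\ Math.\ Soc., 2017. arXiv:1610.08339.

\bibitem{gromov}
M.~Gromov. Volume and bounded cohomology. \emph{Publ.\ Math.\
IH\'ES}~56, 5--99, 1982.

\bibitem{ivanov}
N.\,V.~Ivanov. Foundations of the theory of bounded cohomology.
\emph{J.~Soviet Math.}~37, 1090--1114, 1987.

\bibitem{leray}
N.\,V.~Ivanov. Leray theorems in bounded cohomology theory.
arXiv:2012.08038, 2020.

\bibitem{johnson}
B.\,E.~Johnson. \emph{Cohomology in Banach Algebras}. Mem.\ Amer.\
Math.\ Soc.~127, 1972.

\bibitem{loeh}
C.~L\"oh. Isomorphisms in $\ell^1$-homology. \emph{M\"unster J.\
Math.}~1, 237--266, 2008. arXiv:math/0612589.

\bibitem{lykova}
Z.\,A.~Lykova. Excision in Banach simplicial and cyclic cohomology.
arXiv:math/9606212, 1996.

\bibitem{mm}
S.~Matsumoto, S.~Morita. Bounded cohomology of certain groups of
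homeomorphisms. \emph{Proc.\ Amer.\ Math.\ Soc.}~94, 539--544, 1985.

\bibitem{rudin}
W.~Rudin. \emph{Functional Analysis}. Second edition, McGraw-Hill,
1991.

\bibitem{weibel}
C.\,A.~Weibel. \emph{An Introduction to Homological Algebra}.
Cambridge Stud.\ Adv.\ Math.~38, Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
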